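# Pure point spectrum at every disorder for one-dimensional operators with critical or non-summable hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ammari and Qiu proved that certain random operators on $\mathbb Z$ with hopping of size $|n|^{-1}\log^{-\beta}|n|$, $\beta>1$, have no absolutely continuous spectrum. We prove that their spectrum is almost surely pure point. We also remove the hypotheses on the Floquet symbol and on second differences, and allow matrix-valued kernels. This gives spectral localization at all energies for the capacitance operator of a resonator chain, without a symmetry assumption. The same theorem shows that the Anderson model with hopping $|n|^{-r}$ has pure point spectrum at every disorder for every $r>0$. This was previously known for $r>3/2$.

## 1. Results

### 1.1 Previous work

Let $S$ be a self-adjoint convolution operator on $\ell^2(\mathbb Z)$ with kernel $c_n$, and let $V$ be diagonal with i.i.d. entries. To our knowledge, the best results for slowly decaying kernels at all energies and arbitrarily weak disorder are the following.

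* Jakšić and Molchanov [JM] treat $S+V$ under a monotonicity hypothesis on the symbol. For $c_n=O(|n|^{-r})$ they exclude absolutely continuous spectrum if $r>4$, and prove pure point spectrum if $r>8$.
* Ammari and Qiu [AQ, Theorem 2.4] exclude absolutely continuous spectrum for $VSV$. They assume $\Delta^{(j)}c_n=O(|n|^{-1-j}\log^{-\beta}|n|)$ for $j=0,1,2$, with $\beta>1$. The symbol must be even, and $C^2$ and strictly monotone on $(0,\pi)$. The single-site law has a bounded density whose support contains an interval. They leave open pure point spectrum, non-symmetric resonators, and matrix-valued symbols.
* Jiang and Shi [JS1] prove pure point spectrum for $S+V$ when $c_n=|n|^{-r}$, $r>3/2$, and the potential is uniformly distributed. Their eigenfunctions satisfy $|n|^\tau\psi\in\ell^2$ for $\tau<r-3/2$.

At large disorder, localization is known for $c_n=O(|n|^{-r})$ with $r>1$ [AM, JS2]. This does not include the kernels of [AQ], for which [ABQU] gives numerical evidence of localization. The localization theorems for resonator crystals in [AFJQU] concern exponentially decaying kernels.

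### 1.2 The main theorem

Let $\mathcal H=\ell^2(\mathbb Z;\mathbb C^d)$, with standard basis $e_x$, $x\in\mathbb Z\times\{1,\dots,d\}$. Let $Ve_x=v_xe_x$, where the $v_x$ are real and i.i.d., with a law $\mu$ of compact support $K$.

A *rate* $\varepsilon$ is one of the following functions on $[1,\infty)$. Each comes with a space $\mathcal H_\varepsilon$ of decaying vectors.

* $\varepsilon(t)=t^{-\alpha}$ with $\alpha>0$. Here $\psi\in\mathcal H_\varepsilon$ means that $(1+|n|)^\tau\psi\in\mathcal H$ for all $\tau<\alpha$.
* $\varepsilon(t)=\log^{-\beta}(e+t)$ with $\beta>1$. Here $\psi\in\mathcal H_\varepsilon$ means that $\log^\tau(e+|n|)\,\psi\in\mathcal H$ for all $\tau<\beta-1$.

A self-adjoint operator $(Su)(n)=\sum_m c_{n-m}u(m)$, with $c_n\in\mathbb C^{d\times d}$, is *admissible with rate $\varepsilon$* if $c=c'+c''$, where for $n\ne0$
$$
\|c'_n\|+|n|\,\|c'_{n+1}-c'_n\|\le C\frac{\varepsilon(|n|)}{|n|},\qquad 
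\|c''_n\|\le C\frac{\varepsilon(|n|)}{|n|^{3/2}}. \tag{1.1}
$$

**Theorem 1.** *Let $S$ be admissible with rate $\varepsilon$, and let $H$ be one of the following operators:*

* **(A)** $H=S+V$;
* **(M)** $H=VSV$, *where $0\notin K$;*
* **(R)** $H=T+V$, *where $T$ is self-adjoint, possibly unbounded, and $S=(\zeta-T)^{-1}$ for a real $\zeta$ with $\operatorname{dist}(\zeta,\sigma(T))>\operatorname{diam}K$.*

*Then:*

1. *If $K$ is an infinite set, $H$ almost surely has no absolutely continuous spectrum.*
2. *If $\mu$ is absolutely continuous, $H$ almost surely has an orthonormal basis of eigenvectors. Almost surely every eigenvalue, except possibly $0$ in case* (M), *is simple and has its eigenvector in $\mathcal H_\varepsilon$.*

**Corollary 2 (critical hopping).** *Suppose $\|c_n\|+|n|\|c_{n+1}-c_n\|=O(|n|^{-1}\log^{-\beta}|n|)$ with $\beta>1$. If $\mu$ is absolutely continuous and $0\notin K$, then $VSV$ almost surely has pure point spectrum. This applies to the capacitance operator of every one-resonator chain considered in* [AQ], *with or without reflection symmetry.*

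For $r>0$, let $T_r$ be the Fourier multiplier on $\ell^2(\mathbb Z)$ with symbol $h_r(\theta)=2\sum_{n\ge1}n^{-r}\cos n\theta$. Its off-diagonal kernel is $|n|^{-r}$, and it is unbounded when $r\le1$.

**Corollary 3 (all power laws).** *Let $\mu$ be absolutely continuous. For every $r>0$, the operator $T_r+V$ almost surely has simple pure point spectrum. If $r\neq1$, every eigenfunction satisfies*
$$
\sum_n(1+|n|)^{2\tau}|\psi(n)|^2<\infty\qquad\text{for all }\tau<|r-1|.
$$
*If $r=1$, every eigenfunction satisfies $\log^\tau(e+|n|)\,\psi\in\ell^2$ for all $\tau<1$.*

Corollary 2 has a stronger conclusion than the main theorem of [AQ], under weaker hypotheses. Corollary 3 extends [JS1] from $r>3/2$ to all $r>0$, and improves the decay exponent from $r-3/2$ to $r-1$. Taking $c'=0$ in Theorem 1 also lowers the threshold $r>8$ of [JM] to $r>3/2$ for arbitrary kernels of size $O(|n|^{-r})$, with no hypothesis on the symbol.

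In particular, the band-edge extended states predicted for $1<r<3/2$ in [R+] produce no continuous spectrum. The symmetry $r\leftrightarrow2-r$ of our exponent agrees with the duality found in the physics literature [DKSS, NKK].

We do not prove dynamical localization. We also do not treat arbitrary kernels of size $|n|^{-r}$, $r\le3/2$, without a difference bound.

### 1.3 Method

The proofs in [JM, AQ, JS1] start by opening a gap with a periodic potential, which is where they use monotonicity of the symbol. We instead show that the conductance of the infinite chain vanishes (§3). By ergodicity it is non-random. It is also a rational function of any finite set of potentials, so inserting a hard wall cannot change it. An induction on the hopping range then produces barriers at all scales (§4), and these give square-summable Green functions (§5). Resonances are controlled by averaging over the energy, which costs a trace norm and no volume factor.

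Several ingredients come from earlier work:

* Trace-class barriers go back to Simon and Spencer [SS]. Schur complements of barriers are combined with weak-$L^1$ bounds in [JS1].
* The link between conductance and spectral type is developed in [BJLP]. Our algebraic continuation is in the spirit of Goldsheid and Margulis [GM].
* Section 4 is a multiscale analysis in the sense of [FS], and §6 is the Simon–Wolff argument [SW].
* Passing from $T$ to its resolvent is the "matrix inversion trick" of [NKK].

## 2. Preliminaries

We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms. Spatial intervals are subsets of $\mathbb Z$. The projection onto $\ell^2(F;\mathbb C^d)$ is $1_F$, and $P_a=1_{(-\infty,a)}$, $P_a^\perp=1-P_a$. An operator $W$ is *supported in* $F$ if $W=1_FW1_F$. We often use that $0\le W\le W'$ implies $W^{1/2}=UW'^{1/2}$ for a contraction $U$.

### 2.1 A common form for the three models

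Define a function $q$ and an open set $\mathcal O$ of energies as follows.

| Model | $q(s,z)$ | $\mathcal O$ |
|---|---|---|
| (A) | $s-z$ | $\mathbb R$ |
| (M) | $-z/s^2$ | $\mathbb R\setminus\{0\}$ |
| (R) | $(z-\zeta-s)^{-1}$ | $\mathbb R\setminus(\zeta+K)$ |

Let $q(z)$ be the diagonal operator with entries $q(v_x,z)$, and put
$$L(z)=S+q(z).$$

Throughout §§2–5, $K$ is infinite and $I\subset\mathcal O$ is a fixed nondegenerate compact interval. For $s\in K$, the function $q(s,\cdot)$ is holomorphic with negative imaginary part in the upper half-plane. Moreover,
$$
c\eta\le-\operatorname{Im}q(s,E+i\eta)\le C\eta,\qquad |q(s,E+i\eta)|\le C\qquad(E\in I,\ 0\le\eta\le1). \tag{2.1}
$$
For $E\in I$, the function $q(\cdot,E)$ is continuous on $K$ and takes infinitely many values. On a finite set of sites, a Hermitian matrix plus $q(E)$ is invertible for all but finitely many $E$, because its determinant is a nonzero rational function.

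We use two standard facts.

**Fact 1** ([AENSS, Lemma 3.1]). If $X$ is self-adjoint and $A_1,A_2$ are Hilbert–Schmidt, then $A_1(X-E-i\eta)^{-1}A_2^*$ converges in Hilbert–Schmidt norm as $\eta\downarrow0$, for a.e. $E$. The set of $E$ where the norm of the limit exceeds $t$ has measure at most $C\|A_1\|_2\|A_2\|_2/t$, with $C$ absolute.

**Fact 2** (Nevanlinna representation and Naimark dilation; see [GKMT]). Let $G$ be holomorphic in the upper half-plane, with values in the bounded operators and $\operatorname{Im}G\ge0$. Then
$$G(z)=\operatorname{Re}G(i)+z\Omega_\infty+\int\frac{1+yz}{y-z}\,d\Omega(y).$$
Here $\Omega_\infty\ge0$, $\Omega(\cdot)=Y^*1_{(\cdot)}(X)Y$ with $X$ self-adjoint on an auxiliary space, and $\Omega_\infty+Y^*Y=\operatorname{Im}G(i)$.

**Lemma 2.1.** *Let $\Lambda\subset\mathbb Z$, let $S'$ be bounded and self-adjoint on $\ell^2(\Lambda;\mathbb C^d)$, and put $G(z)=(S'+q(z))^{-1}$. For Hilbert–Schmidt $A_1,A_2$, the limit $A_1G(E+i0)A_2^*$ exists in Hilbert–Schmidt norm for a.e. $E$, and*
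$$
|\{E\in I:\|A_1G(E+i0)A_2^*\|>t\}|\le C\|A_1\|_2\|A_2\|_2/t, \tag{2.2}
$$
$$
\int_I\operatorname{Im}G(E+i\eta)\,dE\le C\qquad(0<\eta\le1). \tag{2.3}
$$
*The constants do not depend on $\Lambda$, $S'$ or $v$.*

*Proof.* Since $-\operatorname{Im}q(i)\ge c$, we have $\|G(i)\|\le C$. Fact 2 gives
$$G(z)=\operatorname{Re}G(i)+z\operatorname{Im}G(i)+(1+z^2)Y^*(X-z)^{-1}Y,\qquad\|Y\|\le C.$$
As $I$ is bounded, Fact 1 gives the limit and (2.2). For (2.3), use
$$\operatorname{Im}G(E+i\eta)=\eta\Omega_\infty+\int\frac{\eta(1+y^2)}{(y-E)^2+\eta^2}\,d\Omega(y).$$
The integral of the scalar kernel over $E\in I$ is bounded uniformly in $y$ and $\eta\le1$. ∎

### 2.2 Truncating the hopping

Let $\varphi(t)=\min\{1,(2-2|t|)_+\}$. For $R$ a power of two, let $S^R$ be convolution with $\varphi(n/R)c_n$. It is self-adjoint, and its kernel vanishes for $|n|\ge R$. Since $c$ is summable, $S^R\to S$ in norm.

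For finitely supported $u$, define
$$m(u)=\sum_nu(n),\qquad \tilde u(n)=\sum_{k\le n}u(k)-m(u)1_{n\ge0},$$
$$\Phi_Ru=\big(u,\ m(u),\ R^{-1/2}\tilde u\big)\in\mathcal H\oplus\mathbb C^d\oplus\mathcal H .$$
Note that $\|\Phi_Ru\|$ is non-increasing in $R$ and is at least $\|u\|$.

**Lemma 2.2.** *Let $\lambda\ge2$, $R\le R'\le\lambda R$, and $\Lambda=[-N,N)$ with $N\le\lambda R$. There is an operator $Z$ such that*
$$
(S^{R'}-S^R)1_\Lambda=Z\Phi_R1_\Lambda,\qquad\|Z\|_2\le C_\lambda\varepsilon(R)R^{-1/2},\qquad\|\Phi_R1_\Lambda\|_2\le C_\lambda R^{1/2}.
$$

*Proof.* If $u$ is supported in $\Lambda$, so is $\tilde u$. The matrix of $u\mapsto\tilde u$ has entries in $\{0,\pm1\}$, so its Hilbert–Schmidt norm is $O(N)$. The maps $u\mapsto u$ and $u\mapsto m(u)$ have Hilbert–Schmidt norm $O(N^{1/2})$. This proves the last bound.

Split the kernel of $S^{R'}-S^R$ as $k'+k''$ according to (1.1), and put $(\nabla k')_n=k'_n-k'_{n-1}$. Both $k'$ and $k''$ are supported in $R/2<|n|<R'$. By (1.1),
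$$\|k'\|_{\ell^2}\le C_\lambda\varepsilon(R)R^{-1/2},\quad\|\nabla k'\|_{\ell^2}\le C_\lambda\varepsilon(R)R^{-3/2},\quad\|k''\|_{\ell^2}\le C_\lambda\varepsilon(R)R^{-1}.$$
Since $u=m(u)\delta_0+\tilde u-\tilde u(\cdot-1)$, we may take
$$Z(u,m,y)=k''*(1_\Lambda u)+k'm+R^{1/2}(\nabla k')*(1_\Lambda y).$$
Convolution with a kernel $k$, restricted to $\Lambda$, has Hilbert–Schmidt norm at most $CN^{1/2}\|k\|_{\ell^2}$. The bound on $Z$ follows. ∎

By translation invariance, Lemma 2.2 gives
$$
\|(S^{R'}-S^R)1_F\|_1\le C_\lambda\varepsilon(R)\quad\text{for every interval $F$ with }|F|\le2\lambda R. \tag{2.4}
$$
Hence $\|[S^{2R}-S^R,P_0]\|_1\le C\varepsilon(R)$. Since $\sum_j\varepsilon(2^j)<\infty$ and $[S^1,P_0]=0$,
$$
J^R:=i[S^R,P_0]\longrightarrow J:=i[S,P_0]\quad\text{in trace norm.} \tag{2.5}
$$

Define the cut operator and the *cut weight* at $a$ by
$$\Gamma_a^R=P_aS^RP_a^\perp,\qquad W_a^R=|\Gamma_a^R|+|(\Gamma_a^R)^*|.$$
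The weight $W_a^R$ commutes with $P_a$ and is supported in $[a-R,a+R)$. Its trace is bounded uniformly in $a$ and $R$. By polar decomposition, $\Gamma_a^R=(W_a^R)^{1/2}U(W_a^R)^{1/2}$ with $\|U\|\le1$.

### 2.3 Barriers

Put $L^R=S^R+q$. For a finite interval $\Lambda$, let $L_\Lambda^R$ be its compression to $\Lambda$, and let $G_\Lambda^R$ be the inverse of $L^R_\Lambda$, extended by zero. The *transmission* of $B=[a,b)$ at $E\in I$ is
$$\mathfrak t^R(B)=\|(W_a^R)^{1/2}G_B^R(E)(W_b^R)^{1/2}\|.$$
We set $\mathfrak t^R(B)=\infty$ if the inverse does not exist. The transmission depends only on $E$ and the random variables in $B$.

**Lemma 2.3.** *Let $B=[a,b)$ with $b-a\ge R$ and $[a-R,b+R)\subset\Lambda$. Suppose that $G=G_\Lambda^R(E)$ exists and $\mathfrak t^R(B)<\infty$. If $W\ge W_a^R+W_b^R$, $A_1=A_1P_a$ and $A_2=A_2P_b^\perp$, then*
$$\|A_1GA_2^*\|\le\mathfrak t^R(B)\,\|A_1GW^{1/2}\|\,\|W^{1/2}GA_2^*\|.$$

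*Proof.* Drop the superscript $R$. The compression of $G$ to $\Lambda\setminus B$ is the inverse of the Schur complement
$$\Sigma=1_{\Lambda\setminus B}(L-LG_BL)1_{\Lambda\setminus B}.$$
There is no direct hopping across $B$, so $\Theta:=P_a\Sigma P_b^\perp=-\Gamma_aG_B\Gamma_b$. From $[P_a,\Sigma^{-1}]=-\Sigma^{-1}[P_a,\Sigma]\Sigma^{-1}$ we get
$$P_aGP_b^\perp=-P_aG(\Theta-\Theta^*)GP_b^\perp.$$
The factorization of the cut operators gives $|\langle u,\Theta u'\rangle|\le\mathfrak t(B)\|W_a^{1/2}u\|\|W_b^{1/2}u'\|$. By Cauchy–Schwarz,
$$|\langle u,(\Theta-\Theta^*)u'\rangle|\le\mathfrak t(B)\|W^{1/2}u\|\|W^{1/2}u'\|,$$
and the claim follows. ∎

## 3. The conductance vanishes

For $z=E+i\eta$, with $E\in I$ and $0<\eta\le1$, write $L=L(z)$, $G=L^{-1}$ and $D=\operatorname{Im}G$. Then $L^*DL=LDL^*=-\operatorname{Im}q(z)$. By (2.1),
$$
\|D^{1/2}L\|+\|LD^{1/2}\|\le C\eta^{1/2},\qquad\|D^{1/2}\|\le C\eta^{-1/2}. \tag{3.1}
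$$

**Proposition 3.1.** *Almost surely, $\displaystyle\lim_{\eta\downarrow0}\int_I\|D^{1/2}JD^{1/2}\|_1\,dE=0$.*

*Proof.* **Step 1: a seminorm.** For a trace-class operator $\Xi$, put
$$\mathcal N_v(\Xi;E)=\limsup_{\eta\downarrow0}\|D^{1/2}\Xi D^{1/2}\|_2.$$
This is jointly measurable in $(E,v)$. Up to normalization, $\mathcal N_v(J;E)^2$ is the conductance of the infinite chain.

Factor $\Xi=A_1^*A_2$ with $\|A_1\|_2^2=\|A_2\|_2^2=\|\Xi\|_1$. Then
$$
\|D^{1/2}\Xi D^{1/2}\|_2^2=\operatorname{Tr}\big(A_1DA_1^*\,A_2DA_2^*\big), \tag{3.2}
$$
so by Lemma 2.1 the limit superior is a finite limit for a.e. $E$. By (2.3), Cauchy–Schwarz and Fatou's lemma,
$$
\int_I\|D^{1/2}\Xi D^{1/2}\|_1\,dE\le C\|\Xi\|_1,\qquad\int_I\mathcal N_v(\Xi;E)\,dE\le C\|\Xi\|_1. \tag{3.3}
$$
If $Y$ has finite rank, then $\|YD^{1/2}\|_2$ and $\|D^{1/2}Y\|_2$ stay bounded as $\eta\downarrow0$, for a.e. $E$. Thus (3.1) gives
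$$
\|D^{1/2}LYD^{1/2}\|_2+\|D^{1/2}YLD^{1/2}\|_2\longrightarrow0\quad\text{for a.e. }E. \tag{3.4}
$$
These statements remain true, with the same constants, if $S$ is replaced in $L$ by any bounded self-adjoint operator.

**Step 2: ergodicity.** We have $i[S,P_1]-J=i[L,1_{\{0\}}]$. By (3.4), shifting $v$ leaves $\mathcal N_v(J;E)$ unchanged for a.e. $E$. By Fubini and ergodicity of the shift, there is a finite measurable function $\kappa$ such that
$$\mathcal N_v(J;E)=\kappa(E)\quad\text{for a.e. }(E,v).$$

**Step 3: algebraic continuation.** Fix $F=[0,\ell)$ and a factorization $J=A_1^*A_2$ as above. Let $\mathcal N_{v,t}$ be the seminorm defined with $L+t1_F$ in place of $L$. We claim that, for a.e. $(E,v)$,
$$
\mathcal N_{v,t}(J;E)=\kappa(E)\quad\text{for all sufficiently large }t. \tag{3.5}
$$

Let $g(z)$ be the compression of $G(z)$ to $F$. If $w$ is diagonal and supported in $F$, and $1+gw$ is invertible, then
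$$
(L+w)^{-1}=G-G1_Fw(1+gw)^{-1}1_FG. \tag{3.6}
$$
Fix $(E,v)$ such that $AG(E+i0)A'^*$ exists for all $A,A'\in\{A_1,A_2,1_F\}$. Put $\Delta(w)=\det(1+g(E+i0)w)$. This is a polynomial in $w\in\mathbb R^{d\ell}$ with $\Delta(0)=1$.

Suppose that diagonal matrices $w(\eta)$, supported in $F$, tend to a real $w$ with $\Delta(w)\ne0$. By (3.6), $A_j(L+w(\eta))^{-1}A_j^*$ converges in Hilbert–Schmidt norm to an operator $M_j(w)$, and $\Delta(w)M_j(w)$ is polynomial in $w$. Consequently
$$f(w):=\operatorname{Tr}\big(\operatorname{Im}M_1(w)\operatorname{Im}M_2(w)\big)=\frac{p(w)}{|\Delta(w)|^4}$$
for a polynomial $p$ on $\mathbb R^{d\ell}$. By (3.2), wherever $\Delta\neq0$,
$$\mathcal N_{v,t}(J;E)^2=f(t1_F),\qquad\mathcal N_{v'}(J;E)^2=f(w').$$
Here $v'$ is any configuration equal to $v$ outside $F$, and $w'_x=q(v'_x,E)-q(v_x,E)$.

By Step 2 and Fubini, for a.e. $(E,v)$ we have $\mathcal N_{v'}(J;E)=\kappa(E)$ for almost every resampling $v'$ of the variables in $F$. Therefore the polynomial
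$$|\Delta|^2\big(p-\kappa(E)^2|\Delta|^4\big)$$
vanishes at almost every $w'$. By continuity it vanishes at every $w'$ arising from values $v_x'\in K$. These points form a product of infinite subsets of $\mathbb R$, so the polynomial is zero. Hence $f=\kappa(E)^2$ wherever $\Delta\ne0$. Since $\Delta(t1_F)\ne0$ for large $t$, this proves (3.5).

**Step 4: a hard wall.** Write $J=J'+i(Y-Y^*)$, where
$$Y=1_FSP_0,\qquad J'=i(P_\ell^\perp SP_0-P_0SP_\ell^\perp).$$
The operator $Y$ has finite rank, and
$$tY=(L+t1_F)Y-SY-\sum_{x\in F\times\{1,\dots,d\}}q(v_x,z)\,e_xe_x^*Y.$$
Apply (3.3) and (3.4) to $L+t1_F$, and recall that $|q|\le C$. This gives $\int_I\mathcal N_{v,t}(Y;E)\,dE\le C_\ell/t$. The same bound holds for $Y^*$. For a typical $v$, (3.5) and Fatou's lemma now give
$$\int_I\kappa\,dE\le\liminf_{t\to\infty}\int_I\mathcal N_{v,t}(J;E)\,dE\le C\|P_0SP_\ell^\perp\|_1.$$
The right side tends to zero as $\ell\to\infty$, because $P_0SP_0^\perp$ is trace class. Thus $\kappa=0$ a.e.

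**Step 5: the trace norm.** Put $\Xi_\eta=D^{1/2}JD^{1/2}$. Almost surely, $\|\Xi_\eta\|\to0$ for a.e. $E$. Since $J=i[L,P_0]$, (3.1) gives $\|\Xi_\eta\|\le C$.

Split $J=J_1+J_2$, where $J_1$ has finite rank $k$. Let $\Pi$ be the projection onto the range of $D^{1/2}J_1$. Then $\Xi_\eta=\Pi\Xi_\eta+(1-\Pi)D^{1/2}J_2D^{1/2}$, so
$$\|\Xi_\eta\|_1\le k\|\Xi_\eta\|+\|D^{1/2}J_2D^{1/2}\|_1.$$
By dominated convergence and (3.3), $\limsup_{\eta\downarrow0}\int_I\|\Xi_\eta\|_1\,dE\le C\|J_2\|_1$. The right side can be made arbitrarily small. ∎

**Proposition 3.2.** *Fix an even integer $Q\ge4$, and let $B=[-\ell,\ell)$ with $\ell=QR/2$. Almost surely, $\mathfrak t^R(B)\to0$ in Lebesgue measure on $I$ as $R\to\infty$.*

*Proof.* Put $W_\pm=1_BW_{\pm\ell}^R1_B$ and $W=W_-+W_+$. These weights are supported within distance $R$ of the two ends of $B$. We attach absorbing boundaries:
$$\tilde G(z)=(L_B^R(z)-iW)^{-1},\qquad\tilde D=\operatorname{Im}\tilde G.$$
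For all but finitely many real $E$, we have $\tilde D(E)=\tilde GW\tilde G^*\ge\rho(E):=\tilde GW_+\tilde G^*$. A direct calculation at such $E$ gives
$$\tilde G^*J^R\tilde G=i(P_0\tilde G-\tilde G^*P_0)+2\tilde G^*W_-\tilde G.$$
Since $P_0W_+=0$, it follows that
$$\mathcal T(E):=2\|W_-^{1/2}\tilde G(E)W_+^{1/2}\|_2^2=\operatorname{Tr}(J^R\rho(E)).$$

Let $\mathsf p_\eta$ be the Poisson kernel. A nonnegative harmonic function dominates the Poisson integral of its boundary values, so
$$0\le\int_I\mathsf p_\eta(E'-E)\rho(E)\,dE\le\tilde D(E'+i\eta).$$
The integral therefore equals $\tilde D^{1/2}U\tilde D^{1/2}$ for a contraction $U$. Take its trace against $J^R$ and integrate over $E'\in I$. For $\eta\le|I|/2$ we obtain
$$
\frac14\int_I\mathcal T\,dE\le\int_I\|\tilde D(E'+i\eta)^{1/2}J^R\tilde D(E'+i\eta)^{1/2}\|_1\,dE'. \tag{3.7}
$$

Fix $\eta$ and let $R\to\infty$. The operators $1_BS^R1_B+q(z)-iW$ and their adjoints converge strongly to $L(z)$ and $L(z)^*$. Their inverses are bounded by $C/\eta$. Hence $\tilde D^{1/2}\to D^{1/2}$ strongly. By (2.5) and dominated convergence, the right side of (3.7) tends to $\int_I\|D^{1/2}JD^{1/2}\|_1\,dE'$. Letting $\eta\downarrow0$ and using Proposition 3.1, we conclude that $\int_I\mathcal T\,dE\to0$ almost surely.

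It remains to remove the absorption. Put $M=W^{1/2}G_B^R(E)W^{1/2}$ and $\tilde M=W^{1/2}\tilde G(E)W^{1/2}$. The resolvent identity gives $1+i\tilde M=(1-iM)^{-1}$, and hence
$$[P_0,M]=(1-iM)[P_0,\tilde M](1-iM).$$
The finite matrix $1+2i\tilde M=(1+iM)(1-iM)^{-1}$ is unitary. Its two off-diagonal blocks therefore have equal Hilbert–Schmidt norms, so $\|[P_0,\tilde M]\|_2^2=\mathcal T$. Thus
$$\mathfrak t^R(B)=\|P_0MP_0^\perp\|\le(1+\|M\|)^2\,\mathcal T^{1/2}.$$
By (2.2), $|\{E\in I:\|M\|>t\}|\le C/t$ uniformly in $R$. The proposition follows. ∎

## 4. Barriers at all scales

Fix the following parameters:

* exponents $1<\beta_0<\beta_1\le2$ such that $\varepsilon(t)\le C\log^{-\beta_1}(e+t)$;
* an even integer $Q$ with $(\beta_1-\beta_0)(Q-1)\ge30$;
* a power of two $\lambda\ge2Q+2$.

For integers $n_0\geq1$ and $j\ge0$, to be chosen, put $R_n=\lambda^{n+j}$ for $n\ge n_0$. We abbreviate the superscript $R_n$ to $(n)$. Uniformly in $j$,
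$$\varepsilon_n:=\varepsilon(R_n)\le Cn^{-\beta_1}.$$

An *$n$-interval* is an interval $B$ of length $QR_n$. It is *good* if $\mathfrak t^{(n)}(B)\le n^{-6}$. Let $p_n(E)$ be the probability that a given $n$-interval is not good.

**Proposition 4.1.** *For every $\delta>0$ there are $n_0$, $j$ and a Borel set $I_\delta\subset I$ with $|I\setminus I_\delta|\le\delta$, such that $\sum_np_n(E)<\infty$ for all $E\in I_\delta$.*

*Proof.* We show that, for $n$ above a threshold independent of $j$,
$$
p_{n+1}(E)\le Qp_n(E)^2+r_n(E),\qquad\int_Ir_n\,dE\le Cn^{-\beta_0}, \tag{4.1}
$$
where $r_n\geq0$ and $C$ does not depend on $n$ or $j$.

**Weights.** Put $R=R_{n+1}$ and $B=[0,QR)$. Divide $B$ into cells $F_k=[kR,(k+1)R)$, $0\le k<Q$. In each cell fix two disjoint $n$-intervals whose $R_n$-neighbourhoods lie in that cell.

Let $\hat S_{kl}=1_{F_k}(S^{(n+1)}-S^{(n)})1_{F_l}$. This vanishes for $|k-l|>1$, and $\|\hat S_{kl}\|_1\le Cn^{-\beta_1}$ by (2.4). Define $\mathcal W_k$ as the sum of

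* the four cut weights $W_a^{(n)}$ at the endpoints of the two intervals in $F_k$;
* $n^{\beta_1}\sum_l|\hat S_{lk}|$;
* $1_{F_k}(W_0^{(n+1)}+W_{QR}^{(n+1)})1_{F_k}$.

Then $\mathcal W_k\ge0$ is supported in $F_k$, does not depend on $(E,v)$, and has trace at most $C$. By polar decomposition,
$$
\hat S_{kl}=n^{-\beta_1}\mathcal W_k^{1/2}U_{kl}\mathcal W_l^{1/2},\qquad\|U_{kl}\|\le1. \tag{4.2}
$$
Put $\theta=n^{-(\beta_1-\beta_0)/3}$ and
$$\gamma_{kl}=n^{-\beta_1}\|\mathcal W_k^{1/2}G_B^{(n)}\mathcal W_l^{1/2}\|,\qquad\gamma_k'=n^{-\beta_1}\|\mathcal W_k^{1/2}G_B^{(n+1)}\mathcal W_0^{1/2}\|.$$
Call $B$ *nonresonant* if both inverses exist and $\gamma_{kl}\le\theta^3$ for all $k,l$. Let $r_n(E)$ be the probability that this fails. By (2.2) and Fubini, $\int_Ir_n\,dE\le Cn^{-\beta_0}$.

**The deterministic step.** Suppose that $B$ is nonresonant and that in each cell at least one of the two chosen intervals is good. Since $n^{-6}\le n^{-\beta_1}$, Lemma 2.3 gives $\gamma_{kl}\le\gamma_{ki}\gamma_{il}$ for $k<i<l$. As $\gamma_{kl}=\gamma_{lk}$, it follows that
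$$\gamma_{kl}\le\theta^{3\max(1,|k-l|)}.$$
In particular, $\gamma_{ki}\le\theta^{|k-l|+1}$ whenever $|i-l|\le1$. The resolvent identity and (4.2) give
$$\gamma_k'\le\gamma_{k0}+\sum_{|i-l|\le1}\gamma_{ki}\gamma_l'\le\theta^k+3\sum_l\theta^{|k-l|+1}\gamma_l'.$$
Thus $\gamma_*=\max_k\theta^{-k}\gamma'_k$ satisfies $\gamma_*\le1+3Q\theta\gamma_*$. For large $n$ we get $\gamma_*\le2$, and
$$\mathfrak t^{(n+1)}(B)\le n^{\beta_1}\gamma'_{Q-1}\le2n^2\theta^{Q-1}\le2n^{-8}\le(n+1)^{-6}.$$
So $B$ is good. By independence, the probability that both intervals in some cell are not good is at most $Qp_n(E)^2$. This proves (4.1).

**Iteration.** Choose $n_0$ so large that (4.1) holds for $n\ge n_0$ and $\sum_{n\ge n_0}\int_Ir_n\le\delta/(4Q)$, for every $j$. By Proposition 3.2 and dominated convergence, we can then choose $j$ so that $\int_Ip_{n_0}\le\delta/(4Q)$. Let
$$I_\delta=\Big\{E\in I:\ p_{n_0}(E)+\sum_{n\ge n_0}r_n(E)\le\frac1{2Q}\Big\}.$$
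Markov's inequality gives $|I\setminus I_\delta|\le\delta$. On $I_\delta$, induction gives
$$p_n\le p_{n_0}+\sum_{n_0\le m<n}r_m\le\frac1{2Q},\qquad p_{n+1}\le\frac{p_n}{2}+r_n.$$
Hence $\sum_np_n<\infty$. ∎

## 5. Square-summable Green functions

**Proposition 5.1.** *For every $x$ and a.e. $(E,v)$ with $E\in I$, there is $u\in\mathcal H_\varepsilon$ with $L(E)u=e_x$.*

*Proof.* Fix $\delta$ and the scales of Proposition 4.1. Since $\delta$ is arbitrary, it suffices to treat $E\in I_\delta$. Put
$$N_n=(Q+3)R_n,\qquad\Lambda_n=[-N_n,N_n),\qquad G_n=G_{\Lambda_n}^{(n)}(E),\qquad u_n=G_ne_x,$$
for $n$ so large that $x$ lies over $\Lambda_n$. All these inverses exist for a.e. $(E,v)$. Note that $N_n\le R_{n+1}$.

**A recursion.** Let $\partial_n=1_{\Lambda_n^c}S^{(n)}1_{\Lambda_n}$ and $\Psi_n=|\partial_n|^{1/2}$. Then $\|\Psi_n\|_2\le C$, and $\Psi_n$ is supported in the two end segments of $\Lambda_n$ of length $R_n$. We have
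$$L^{(n+1)}u_n=e_x+f_n,\qquad f_n=(S^{(n+1)}-S^{(n)})u_n+\partial_nu_n.$$
The vector $f_n$ is supported in $\Lambda'_{n+1}=[-2R_{n+1},2R_{n+1})$. Hence
$$u_{n+1}-u_n=-G_{n+1}f_n.$$

Define
$$a_n=\max\big\{\|\Phi_{R_n}u_n\|,\ \varepsilon_n^{-1}R_n^{1/2}\|\Psi_nu_n\|\big\}.$$
By Lemma 2.2 and the polar decomposition of $\partial_n$,
$$f_n=Z_n\xi_n,\qquad\xi_n=\varepsilon_nR_n^{-1/2}\Phi_{R_n}u_n\oplus\Psi_nu_n.$$
Here $Z_n=1_{\Lambda'_{n+1}}Z_n$ does not depend on $(E,v)$ and satisfies $\|Z_n\|_2\le C$. Also $\|\xi_n\|\le2\varepsilon_nR_n^{-1/2}a_n$.

Put
$$X_n=R_n^{-1/2}\|\Phi_{R_{n+1}}G_{n+1}Z_n\|,\qquad Y_n=\|\Psi_{n+1}G_{n+1}Z_n\|.$$
Then
$$
\|u_{n+1}-u_n\|\le\|\Phi_{R_{n+1}}(u_{n+1}-u_n)\|\le2\varepsilon_nX_na_n. \tag{5.1}
$$
We also have $\|\Phi_{R_{n+1}}u_n\|\le a_n$, $\Psi_{n+1}u_n=0$ and $\varepsilon_n\le C\varepsilon_{n+1}$. Therefore
$$
a_{n+1}\le\max\{1+2\varepsilon_nX_n,\ CY_n\}\,a_n. \tag{5.2}
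$$

**Estimating $X_n$.** By Lemma 2.2 and (2.2), the set of $(E,v)$ with $X_n>t$ has measure at most $C/t$. So $\sup_n\mathbb E\int_IX_n^s\,dE<\infty$ for every $0<s<1$.

Let $\omega(t)$ be $(1+t)^\tau$ with $0\le\tau<\alpha$, or $\log^\tau(e+t)$ with $0\le\tau<\beta-1$, according to the rate. The sequence $\omega(N_{n+1})\varepsilon_n$ decays geometrically in the first case and is $O(n^{\tau-\beta})$ in the second. In both cases it lies in $\ell^s$ for some $s<1$. Hence $\sum_n(\omega(N_{n+1})\varepsilon_nX_n)^s$ is integrable, and so
$$
\sum_n\omega(N_{n+1})\,\varepsilon_nX_n<\infty\quad\text{for a.e. }(E,v). \tag{5.3}
$$

**Estimating $Y_n$.** Write $R=R_{n+1}$. The two $(n+1)$-intervals
$$[-(Q+2)R,-2R)\quad\text{and}\quad[2R,(Q+2)R)$$
separate $\Lambda'_{n+1}$ from the end segments of $\Lambda_{n+1}$. For $E\in I_\delta$, Borel–Cantelli shows that almost surely both are good for all large $n$.

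Let $W$ be the sum of their four cut weights, and put $\Psi^-=\Psi_{n+1}P_0$, $\Psi^+=\Psi_{n+1}P_0^\perp$. Lemma 2.3 and its adjoint form give
$$Y_n\le n^{-6}\sum_\pm\|\Psi^\pm G_{n+1}W^{1/2}\|\,\|W^{1/2}G_{n+1}Z_n\|.$$
By (2.2) and Borel–Cantelli, for a.e. $(E,v)$ each norm on the right is at most $n^2$ for all large $n$. Hence $Y_n\to0$.

**Conclusion.** By (5.2) and (5.3), $\sup_na_n<\infty$. By (5.1) and (5.3), $u_n$ converges in $\mathcal H$ to a vector $u$ with $\omega(|\cdot|)u\in\mathcal H$. Using countably many values of $\tau$ gives $u\in\mathcal H_\varepsilon$. Passing to the limit in $1_{\Lambda_n}L^{(n)}(E)u_n=e_x$ gives $L(E)u=e_x$. ∎

## 6. Proof of Theorem 1

We first note that $\sigma(H)\setminus\mathcal O$ is empty in cases (A) and (R), and is contained in $\{0\}$ in case (M). Indeed, in case (R), if $E=\zeta+s$ with $s\in K$, then $H-E=(T-\zeta)+(V-s)$ is invertible because $\|V-s\|\le\operatorname{diam}K$.

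**From $L$ to $H$.** Suppose that $E\in\mathcal O$ and $L(E)u=e_x$ with $u\in\mathcal H_\varepsilon$.

* In case (A), $(H-E)u=e_x$.
* In case (M), $H-E=VL(E)V$, so $(H-E)V^{-1}u=v_xe_x$.
* In case (R), the vector $\psi=Su=e_x-q(E)u$ lies in $\operatorname{Dom}T\cap\mathcal H_\varepsilon$, and $(H-E)\psi=-u-q(E)^{-1}\psi=-q(v_x,E)^{-1}e_x$.

Exhaust $\mathcal O$ by countably many compact intervals and apply Proposition 5.1. For each $x$ we obtain a Borel set $\mathcal G$ of pairs $(E,v)$, of full measure over $\mathcal O$, on which
$$
(H_v-E)\psi=e_x\quad\text{for some }\psi\in\mathcal H_\varepsilon. \tag{6.1}
$$
Removing a null set, we may also assume that $E$ is not an eigenvalue of $H_v$ when $(E,v)\in\mathcal G$. Let $\mathcal G_v$ be the section of $\mathcal G$ at $v$.

**Part 1.** If $\nu$ is the spectral measure of a self-adjoint operator $H'$ at $e_x$, then
$$
\nu\{E:e_x\in\operatorname{Ran}(H'-E)\}=0. \tag{6.2}
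$$
Indeed, $e_x=(H'-E)\psi$ implies $\nu([E-h,E+h])\le h^2\|\psi\|^2$. The set of such $E$ with $|E|,\|\psi\|\le k$ is covered by $O(1/h)$ of these intervals, so it is $\nu$-null.

By (6.1) and (6.2), each spectral measure of $H_v$ at a basis vector is almost surely carried by a Lebesgue-null set. This proves part 1.

**Spectral averaging.** Now let $\mu$ be absolutely continuous. Fix $x$, and fix $v$ such that $\mathcal O\setminus\mathcal G_v$ is Lebesgue-null. Let $H_s$ be the operator obtained by replacing $v_x$ with $s$, and let $\nu_s$ be its spectral measure at $e_x$. We claim that
$$
\nu_s(\mathcal O\setminus\mathcal G_v)=0\quad\text{for Lebesgue-a.e. }s\in K. \tag{6.3}
$$
In cases (A) and (R), this follows from the rank-one averaging formula: $\int_{\mathbb R}\nu_s\,ds$ is Lebesgue measure [SW].

In case (M), put $y=s^{-2}$. Taking the Schur complement of $L(z)$ at $x$ gives
$$\int\frac{d\nu_s(t)}{t-z}=\frac{-y}{yz+\Sigma(z)},$$
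where $\Sigma$ does not depend on $s$ and $\operatorname{Im}\Sigma\ge0$. So $\nu_s$ depends only on $y$. For $0<y_1<y_2$, the measure $\bar\nu=\int_{y_1}^{y_2}\nu_{y^{-1/2}}\,dy/y$ has Borel transform
$$-\frac1z\big[\log(y_2z+\Sigma(z))-\log(y_1z+\Sigma(z))\big].$$
Let $z=E+i\eta$, with $0<\eta\le1$ and $E$ in a compact subset of $\mathbb R\setminus\{0\}$. The imaginary part of the bracket is at most $\pi$ in modulus. Its real part is $O(\log(2/\eta))$, because both arguments have modulus at least $y_1\eta$ and their difference is bounded. Since $\operatorname{Im}(1/z)=O(\eta)$, the Borel transform has bounded imaginary part. Hence $\bar\nu$ is absolutely continuous on $\mathcal O$, which proves (6.3).

**Part 2.** Let $E\in\mathcal G_v$, and take $\psi$ from (6.1). In cases (A) and (R), put $\psi'=\psi$. In case (M), let $\psi'$ be $\psi$ with its $x$-coordinate multiplied by $v_x/s$. In all cases,
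$$0\ne\psi'\in\mathcal H_\varepsilon,\qquad(H_s-E)\psi'\in\mathbb Ce_x.$$
By (6.2), $(H_s-E)\psi'=0$ for $\nu_s$-a.e. $E\in\mathcal G_v$.

Such an eigenvalue is simple. Otherwise $H_s$ would have an eigenvector at $E$ that vanishes at $x$. This vector would also be an eigenvector of $H_v$ at $E$, contrary to the choice of $\mathcal G$.

Together with (6.3), this shows that for $\mu$-a.e. $s$, the measure $\nu_s|_{\mathcal O}$ is carried by simple eigenvalues whose eigenvectors lie in $\mathcal H_\varepsilon$. Resampling $v_x$ preserves the law of $v$. So almost surely the same holds for the spectral measures of $H_v$ at all the $e_x$.

These vectors span $\mathcal H$, and $\sigma(H)\setminus\mathcal O$ has at most one point. Hence the spectrum is pure point. Every eigenvalue in $\mathcal O$ is an atom of one of these measures, so it is simple and its eigenvector lies in $\mathcal H_\varepsilon$. ∎

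## 7. Proofs of the corollaries

**Corollary 2.** The first assertion is case (M) with $c''=0$. For the capacitance operator, [AQ, Proposition 4.5] states that
$$|\Delta^{(j)}c_n|\le C_j(1+|n|)^{-j-1}\log^{-2}(e+|n|),\qquad j=0,1,2.$$
This holds for every connected resonator with $C^{2,\eta}$ boundary that is compactly contained in the unit cell. The cases $j=0,1$ give our hypothesis with $\beta=2$. ∎

**Corollary 3.** For $r>1$, the operator $T_r$ is admissible with rate $t^{1-r}$, and case (A) applies.

Let $0<r\le1$. For $0<|\theta|<2\pi$,
$$h_r(\theta)=g_r(\theta)+\begin{cases}2\Gamma(1-r)\sin(\pi r/2)\,|\theta|^{r-1},&r<1,\\-2\log|\theta|,&r=1,\end{cases}$$
where $g_r$ is real-analytic on $(-2\pi,2\pi)$. For $r<1$ this is the classical expansion of the polylogarithm [DLMF, §25.12(ii)]. For $r=1$ it follows from $h_1(\theta)=-2\log|2\sin(\theta/2)|$.

In particular, $h_r$ is bounded below. Choose $\zeta<\inf h_r-\operatorname{diam}K$. Put $\varepsilon(t)=t^{r-1}$ if $r<1$, and $\varepsilon(t)=\log^{-2}(e+t)$ if $r=1$. By case (R), it suffices to show that $S=(\zeta-T_r)^{-1}$ is admissible with this rate.

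Its symbol $f=1/(\zeta-h_r)$ is bounded, even, and smooth away from $2\pi\mathbb Z$. Differentiating the expansion above gives
$$|f^{(k)}(\theta)|\le C_k\theta^{-k}\varepsilon(1/\theta)\qquad(k\ge1,\ 0<\theta\le1).$$
Let $g$ be $f$ times a smooth even cutoff that is supported in $(-1,1)$ and equals $1$ near $0$. Up to a rapidly decreasing sequence, the kernel of $S$ is $\pi^{-1}F_g(|n|)$, where
$$F_g(t)=\int_0^1g(\theta)\cos(t\theta)\,d\theta.$$

For $t\ge1$ we have $tF_g(t)=-\int_0^1g'(\theta)\sin(t\theta)\,d\theta$. The part over $(0,1/t)$ is $O(\varepsilon(t))$, since $|\sin t\theta|\le t\theta$. After another integration by parts, the remaining part is bounded by
$$\frac1t\Big(|g'(1/t)|+\int_{1/t}^1|g''|\,d\theta\Big)\le C\varepsilon(t)+\frac Ct\int_1^t\varepsilon(y)\,dy\le C\varepsilon(t).$$
So $|F_g(t)|\le C\varepsilon(t)/t$.

Finally, $tF_g'(t)=-F_{g_1}(t)$ with $g_1=(\theta g)'$. The function $g_1$ is bounded and satisfies the same derivative bounds as $g$. Hence $|F_g'(t)|\le C\varepsilon(t)/t^2$. This proves (1.1). ∎

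## References

[ABQU] H. Ammari, S. Barandun, J. Qiu, A. Uhlmann, *Long-range interactions and Anderson localisation for one-dimensional high-contrast resonator chain*, arXiv:2607.04971.

[AENSS] M. Aizenman, A. Elgart, S. Naboko, J. Schenker, G. Stolz, *Moment analysis for localization in random Schrödinger operators*, Invent. Math. 163 (2006).

[AFJQU] H. Ammari, X. Fu, W. Jing, J. Qiu, A. Uhlmann, *Anderson localisation in infinite and finite resonator crystals with long-range interactions*, arXiv:2611.03286.

[AM] M. Aizenman, S. Molchanov, *Localization at large disorder and at extreme energies: an elementary derivation*, Comm. Math. Phys. 157 (1993).

[AQ] H. Ammari, J. Qiu, *Absence of absolutely continuous spectrum for one-dimensional capacitance operators with critical long-range interactions*, arXiv:2610.09582.

[BJLP] L. Bruneau, V. Jakšić, Y. Last, C.-A. Pillet, *Conductance and absolutely continuous spectrum of 1D samples*, arXiv:1504.07285.

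[DKSS] X. Deng, V. Kravtsov, G. Shlyapnikov, L. Santos, *Duality in power-law localization in disordered one-dimensional systems*, arXiv:1706.04088.

[DLMF] *NIST Digital Library of Mathematical Functions*.

[FS] J. Fröhlich, T. Spencer, *Absence of diffusion in the Anderson tight binding model for large disorder or low energy*, Comm. Math. Phys. 88 (1983).

[GKMT] F. Gesztesy, N. Kalton, K. Makarov, E. Tsekanovskii, *Some applications of operator-valued Herglotz functions*, Oper. Theory Adv. Appl. 123 (2001).

[GM] I. Goldsheid, G. Margulis, *Lyapunov indices of a product of random matrices*, Russian Math. Surveys 44 (1989).

[JM] V. Jakšić, S. Molchanov, *Localization for one dimensional long range random Hamiltonians*, Rev. Math. Phys. 11 (1999).

[JS1] H. Jiang, Y. Shi, *All-disorder localization for the one-dimensional Anderson model with power-law hopping*, arXiv:2611.02724.

[JS2] H. Jiang, Y. Shi, *Localization for Anderson models with power-law hopping at non-subcritical decay exponents*, arXiv:2612.05335.

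[NKK] P. Nosov, I. Khaymovich, V. Kravtsov, *Correlation-induced localization*, arXiv:1810.01492.

[R+] A. Rodríguez et al., *Anderson transition in low-dimensional disordered systems driven by long-range nonrandom hopping*, Phys. Rev. Lett. 90 (2003), 027404.

[SS] B. Simon, T. Spencer, *Trace class perturbations and the absence of absolutely continuous spectra*, Comm. Math. Phys. 125 (1989).

[SW] B. Simon, T. Wolff, *Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians*, Comm. Pure Appl. Math. 39 (1986).
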